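\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Band Moves and the Four-Genus of Random Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The four-genus of a random two-bridge knot is known to be negligible compared to its genus. We prove the same statement for the Gaussian random polygon, a classical model in which every knot type occurs. For a polygon with $n$ edges, the genus is at least of order $n$, while the expected smooth four-genus is $O\big(n(\log\log n/\log n)^{1/10}\big)$.

The main step is to separate two consecutive arcs of the polygon, with $m$ edges in all, by $O(m^{9/10})$ band moves on average. We also show that the four-genus per crossing converges along any sequence of knots that converges to an oriented biperiodic link, and that the limit is zero for weaving knots.
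\end{abstract}

\maketitle

\section{Introduction}

The typical size of knot invariants has been studied in many models of random knots (see the survey \cite{EZ}). Three results set the stage for this paper. Let $K_n$ be the Gaussian random polygon with $n$ edges, and let $\mathrm{acn}(K_n)$ be its number of crossings averaged over all directions of projection. Let $B_c$ be a random two-bridge knot with $c$ crossings. Write $g$ for the Seifert genus and $g_4$ for the smooth four-genus. Then
\begin{align}
&\PP(K_n \text{ is knotted})\to 1, \label{eq:a}\\
&\E\,\mathrm{acn}(K_n)\asymp n\log n, \label{eq:b}\\
&\E\,\big(g_4(B_c)/g(B_c)\big)\to 0. \label{eq:c}
\end{align}

Statement \eqref{eq:a} is due to Diao, Pippenger and Sumners \cite{DPS}, and \eqref{eq:b} to Diao and Ernst \cite{DE}. Together with Seifert's algorithm, \eqref{eq:b} gives $\E\,g_4(K_n)=O(n\log n)$, and we know of no better bound in the literature. Statement \eqref{eq:c} was proved by Baader, Kjuchukova, Lewark, Misev and Ray \cite{BKLMR}. Cohen, Lowrance, Madras and Raanes \cite{CLMR} later showed that the average four-genus of two-bridge knots is $O(c/\log c)$.

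Statement \eqref{eq:c} raises the question whether the four-genus of a general random knot is negligible compared to its genus. We answer this question for the Gaussian random polygon. We do not answer it for the uniform measure on prime knots of a given crossing number, and we do not determine the exact order of $g_4(K_n)$.

\subsection{Main Theorem}

Let $X_1,\dots,X_n$ be independent standard Gaussian vectors in $\R^3$, conditioned to have sum zero, and let $S_i=X_1+\dots+X_i$. The \emph{Gaussian random polygon} $K_n$ is the oriented closed polygon with vertices $S_0,S_1,\dots,S_n=S_0$. It is almost surely embedded.

\begin{theorem}[Main Theorem]\label{thm:main}
There is a constant $C$ such that, for all large $n$,
\[
\E\,g_4(K_n)\le C\,n\left(\frac{\log\log n}{\log n}\right)^{1/10}.
\]
\end{theorem}

The outline of the proof is that of \cite{BKLMR}: find a cobordism of small genus to a connected sum of many small knots, and cancel the summands against their concordance inverses. For a two-bridge knot, the cobordism comes from cutting a four-strand plat. A random polygon has no such evident cuts. Its consecutive arcs occupy overlapping regions of space at every scale. We show that they can nevertheless be separated by a sublinear number of band moves (Theorem~\ref{thm:merge}).

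\subsection{Genus and four-genus.}

Lower bounds come from local knots, as in the work of Soteros, Sumners and Whittington on lattice polygons \cite{SSW}, and in \cite{DPS}.

\begin{theorem}\label{thm:lower}
For every $\varepsilon>0$ there is $\delta>0$ such that, for all large $n$, with probability at least $1-\varepsilon$,
\[
g(K_n)\ge\delta n\qquad\text{and}\qquad g_4(K_n)\ge\delta\sqrt n .
\]
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:lower} and Markov's inequality give the analogue of \eqref{eq:c}. We set the ratio equal to $1$ for the unknot, so that it always lies in $[0,1]$.

\begin{corollary}\label{cor:ratio}
As $n\to\infty$, the ratio $g_4(K_n)/g(K_n)$ tends to zero in probability and in expectation.
\end{corollary}

\subsection{Biperiodic links.}

Champanerkar, Kofman and Purcell \cite{CKP} studied the volume and the determinant per crossing along sequences of knots that converge to a biperiodic link. Band moves give a result of the same kind for the four-genus. The notion of convergence is given in Definition~\ref{def:conv}. For an oriented diagram $\LL$, let $-\LL$ be obtained by reflecting the plane in a line and reversing all orientations.

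\begin{theorem}\label{thm:density}
Let $D_n$ be oriented knot diagrams that converge to an oriented biperiodic diagram $\LL$, and let $c(D_n)$ be the number of crossings of $D_n$. Then $g_4(D_n)/c(D_n)$ converges to a number that depends only on $\LL$. This number is zero if an orientation-preserving isometry of the plane takes $\LL$ to $-\LL$.
\end{theorem}

\subsection{Organization}

Section~\ref{sec:background} collects facts about band moves and Gaussian polygons. In Section~\ref{sec:main}, we bound the number of band moves that separate two polygons, and we prove Theorem~\ref{thm:main}. In Section~\ref{sec:further}, we prove Theorems \ref{thm:lower} and \ref{thm:density}.

\section{Background}\label{sec:background}

All knots and links are oriented. In Sections \ref{sec:background} and \ref{sec:main}, the letter $C$ denotes an absolute constant, which may change from line to line.

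\subsection{Band moves}

Let $d(L,L')$ be the least number of orientation-coherent band moves that change $L$ into $L'$, up to isotopy. This is a metric on link types. Write $\sqcup$ for split union, and $-J$ for the mirror image of a knot $J$ with reversed orientation. We use the following standard facts.

\begin{enumerate}
\item[(B1)] $d(L_1\sqcup L_2,L_1'\sqcup L_2')\le d(L_1,L_1')+d(L_2,L_2')$.
\item[(B2)] An oriented smoothing is one band move, and a crossing change takes at most two.
\item[(B3)] For knots, $d(J_1\sqcup\dots\sqcup J_k,\ J_1\#\cdots\#J_k)\le k-1$.
\item[(B4)] A sequence of $s$ band moves between two knots traces a connected cobordism of genus $s/2$. Hence $|g_4(K)-g_4(K')|\le d(K,K')/2$.
\item[(B5)] The four-genus is subadditive under connected sum, and $g_4(J\#-J)=0$.
\item[(B6)] A polygon with at most $M$ edges has a diagram with fewer than $M^2$ crossings, so its four-genus is at most $M^2$.
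\end{enumerate}

We also need the usual bound on the number of polygonal knot types.

\begin{lemma}\label{lem:types}
For $M\ge7$, polygons with at most $M$ edges represent at most $M^{9M}$ knot types.
\end{lemma}

\begin{proof}
After subdividing and perturbing, the polygon has $M$ vertices, no four of them coplanar. Such polygons form the complement in $\R^{3M}$ of the zero sets of $\binom M4$ cubic polynomials, and the knot type is constant on each component. By Warren's theorem \cite{Warren}, the complement in $\R^N$ of the zero sets of $s\ge N$ polynomials of degree at most $q$ has at most $(4eqs/N)^N$ components. Here this is at most $(eM^3/6)^{3M}\le M^{9M}$.
\end{proof}

\subsection{Gaussian polygons}

The law of $(X_1,\dots,X_n)$ is invariant under permutations. A sum of $t$ steps is a centered Gaussian vector with covariance at most $t\,\mathrm{Id}$. Almost surely, no four of $S_0,\dots,S_{n-1}$ are coplanar.

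If $k$ independent standard Gaussian vectors are conditioned on their sum, then the sum of $t$ of them is Gaussian with covariance $\sigma^2\,\mathrm{Id}$, where
\begin{equation}\label{eq:var}
\sigma^2=\frac{t(k-t)}{k}\ge\frac12\min(t,k-t).
\end{equation}
In particular, for $0<t<k$ its density is at most $C\min(t,k-t)^{-3/2}$.

For integers $0\le a<b\le n-1$ with $b-a\ge2$, let $K[a,b]$ be the polygon $S_aS_{a+1}\cdots S_bS_a$. We call $S_bS_a$ its \emph{closing edge}. Note that $K_n=K[0,n-1]$.

\begin{lemma}\label{lem:plane}
Let $\Pi$ be a random plane that is conditionally independent of $S_{a+1},\dots,S_{b-1}$, given $S_a$ and $S_b$. The expected number of edges $S_{i-1}S_i$, with $a<i\le b$, that meet $\Pi$ is at most $C\sqrt{b-a}$.
\end{lemma}

\begin{proof}
Let $\tau=\min(i-1-a,\,b-i)$, and suppose $\tau\ge1$. Condition on $S_a$, $S_b$, $\Pi$ and $X_i$. By \eqref{eq:var}, the signed distance from $S_{i-1}$ to $\Pi$ is Gaussian with variance at least $\tau/2$. The edge meets $\Pi$ only if this distance is at most $|X_i|$ in absolute value. So the unconditional probability is at most $C\,\E|X_i|/\sqrt\tau$. Sum over $i$, and add $2$ for the edges with $\tau=0$.
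\end{proof}

To \emph{bisect} $[a,b]$ is to replace it by $[a,c]$ and $[c,b]$, where $c=\lfloor(a+b)/2\rfloor$. A \emph{spanning chain} of a polygon is a finite sum of oriented flat triangles whose boundary is the polygon. Its area is the sum of the areas of the triangles.

\begin{lemma}\label{lem:area}
Let $m=b-a$. The polygon $K[a,b]$ has length $\ell$, and a spanning chain of area $A$, such that $\E\,\ell^2\le Cm^2$ and $\E\,A^2\le C(m\log m)^2$.
\end{lemma}

\begin{proof}
We have $\ell\le2\sum_{a<i\le b}|X_i|$, which gives the first bound. Bisect $[a,b]$ repeatedly, until all intervals have length one. For each interval $[a',b']$ that is bisected, at $c'$ say, take the triangle $S_{a'}S_{c'}S_{b'}$. These triangles form a spanning chain. The area of such a triangle is at most $|S_{c'}-S_{a'}|\,|S_{b'}-S_{c'}|$, whose $L^2$ norm is at most $C(b'-a')$. There are at most $C\log m$ generations, and the intervals in each have total length at most $m$. Now apply the triangle inequality in $L^2$.
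\end{proof}

\section{Separating polygons by band moves}\label{sec:main}

\subsection{A randomly translated pair of polygons}

The next lemma holds for any two polygons. Only their relative position is random.

\begin{lemma}\label{lem:split}
Let $J_1$ and $J_2$ be polygonal knots of length at most $\ell$, with spanning chains of area at most $A$. Let $h,\rho>0$, and let $v$ be uniformly distributed in $[0,\rho]^3$. Then
\[
\E\,d\big(J_1\cup(J_2+v),\ J_1\sqcup J_2\big)\le\frac{6\ell}{h}+\frac{4h}{\rho^3}\left(\ell+\frac{6A}{h}\right)^2 .
\]
\end{lemma}

\begin{proof}
For almost every $v$ the two polygons are disjoint, so a sufficiently small perturbation of their vertices does not change the link type. By Fatou's lemma, we may therefore assume that the vertices are in general position.

We first cut each polygon into flat pieces. Let $J$ be $J_1$ or $J_2$, and consider the horizontal planes at the heights $\theta+h\Z$. On average over $\theta\in[0,h)$, these planes meet $J$ in at most $\ell/h$ points. By the coarea formula, they meet the triangles of the spanning chain in segments of average total length at most $A/h$. By Markov's inequality, we can fix $\theta$ so that these two quantities are at most $3\ell/h$ and $3A/h$. We can also arrange that the planes contain no vertex of $J$ or of the chain, and that no three points of $J$ in one plane are collinear.

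In each plane, the slice of the spanning chain is an integral $1$--chain. Up to sign, its boundary is the sum of the points where $J$ goes up, minus the sum of the points where $J$ goes down. Decompose the slice into paths and cycles, and straighten the paths. This gives a matching of the upward points with the downward points whose length is at most that of the slice. Choose a shortest such matching. Its segments are disjoint, because two crossing segments could be exchanged for two with smaller total length.

Along each matching segment, attach a thin band to $J$, with one long side just above the plane and the other just below. These bands are coherent with the orientation. After at most $3\ell/2h$ band moves, we obtain a link $J'$ that misses all the planes. Thus $J'$ is the split union of its \emph{pieces}, the sublinks that lie in the individual slabs of thickness $h$.

Let $\Gamma_i$ consist of the edges of $J_i$ and of its matching segments, the latter counted twice. Its length is at most $\Lambda=\ell+6A/h$. For almost every $v$, the graphs $\Gamma_1$ and $\Gamma_2+v$ are disjoint, and their vertical projections cross transversely, away from the vertices. Given such a $v$, we take the bands so thin that the band moves can be performed on the link $J_1\cup(J_2+v)$. The crossings between $J_1'$ and $J_2'+v$ then correspond to those between $\Gamma_1$ and $\Gamma_2+v$.

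Call such a crossing \emph{close} if the heights of its two strands differ by at most $h$, and let $N(v)$ be the number of close crossings. Order all pieces of $J_1'$ and $J_2'+v$ by the heights of the middle planes of their slabs. Every piece lies within distance $h/2$ of its middle plane. So at a crossing between different pieces, the higher piece passes over the lower one, unless the crossing is close. After at most $N(v)$ crossing changes, the diagram is layered in this order. It then represents the split union of all the pieces, which is $J_1'\sqcup J_2'$. Undoing the band moves in each summand, we obtain
\[
d\big(J_1\cup(J_2+v),\ J_1\sqcup J_2\big)\le \frac{6\ell}{h}+2N(v).
\]

Finally, let $e$ and $f$ be segments of $\Gamma_1$ and $\Gamma_2$. The vectors $v$ for which $e$ and $f+v$ have a close crossing form a parallelepiped. Its sides are parallel and equal to $e$, $f$ and a vertical segment of length $2h$, so its volume is at most $2h|e||f|$. Hence $\E\,N(v)\le2h\Lambda^2/\rho^3$.
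\end{proof}

\subsection{Two consecutive arcs}

\begin{theorem}\label{thm:merge}
Let $0\le a<b\le n-1$, with $m=b-a\ge4$, and let $c=\lfloor(a+b)/2\rfloor$. Then
\[
\E\,d\big(K[a,b],\ K[a,c]\sqcup K[c,b]\big)\le C\,m^{9/10}.
\]
\end{theorem}

\begin{proof}
Let $J_1=K[a,c]$ and $J_2=K[c,b]$. Almost surely, they meet only at $S_c$. Set
\[
h=m^{1/10},\qquad\rho=m^{2/5},
\]
and let $v$ be uniform in $[0,\rho]^3$ and independent of $K_n$. For $0<t\le1$, let $L_t=J_1\cup(J_2+tv)$. For all sufficiently small $t$, the link type of $L_t$ is the same; call it $L_{0+}$. We pass from $K[a,b]$ to $L_{0+}$, then to $L_1$, and then to $J_1\sqcup J_2$.

\smallskip
\emph{Step 1.} Insert a vertex at the midpoint of the closing edge of $K[a,b]$, and move it straight towards $S_c$, stopping just short of it. The two moving segments sweep the triangle $S_aS_cS_b$. They produce at most one crossing change for each edge that pierces this triangle. By Lemma~\ref{lem:plane}, applied to $[a,c]$ and to $[c,b]$, the expected number of such edges is at most $C\sqrt m$.

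The resulting knot and $L_{0+}$ are both small perturbations of $J_1\cup J_2$. Up to isotopy, they differ only in a small ball about $S_c$. There each is a tangle made of four segments, with the same oriented ends. Smoothing the boundedly many crossings of these tangles shows that they differ by a bounded number of band moves. Therefore
\[
\E\,d(K[a,b],L_{0+})\le C\sqrt m .
\]

\emph{Step 2.} As $t$ increases to $1$, the link $L_t$ almost surely changes only by crossing changes. There is at most one for each pair of edges $e\subset J_1$ and $f\subset J_2$ such that $e$ meets $f+[0,1]v$.

If $f$ is the closing edge of $J_2$, then $e$ must meet the plane through $S_c$ and $S_b$ parallel to $v$. By Lemma~\ref{lem:plane}, the expected number of such pairs is at most $C\sqrt m$. The same holds if $e$ is the closing edge of $J_1$.

Otherwise $e=S_{i-1}S_i$ and $f=S_{j-1}S_j$, with $a<i\le c<j\le b$. The condition is then
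\[
S_i-S_{j-1}\in[0,1]X_i+[0,1]X_j+[0,1]v .
\]
The set on the right has volume at most $|X_i|\,|X_j|\,|v|$. Let $u=j-1-i$ and $\tau=\min(u,\,n-2-u)$. Condition on $X_i$, $X_j$ and $v$, and apply \eqref{eq:var} with $k=n-2$. For $\tau\ge1$, this shows that the event has probability at most $C\rho\,\tau^{-3/2}$.

There are at most $\min(u+1,\,m-1-u)$ pairs $(i,j)$ with a given $u$. Since $m\le n-1$, there are at most $2(\tau+1)$ pairs with a given $\tau$. Also $\tau\le m$. Therefore
\[
\E\,d(L_{0+},L_1)\le C\sqrt m+C\rho\sum_{\tau=1}^m\tau^{-1/2}\le C\rho\sqrt m=Cm^{9/10}.
\]

\emph{Step 3.} Condition on $K_n$ and apply Lemma~\ref{lem:split}. Then take expectations, using Lemma~\ref{lem:area}:
\[
\E\,d(L_1,J_1\sqcup J_2)\le\frac{Cm}{h}+\frac{Ch}{\rho^3}\left(m^2+\frac{(m\log m)^2}{h^2}\right)\le Cm^{9/10}.
\]
The theorem follows by adding the three estimates.
\end{proof}

\subsection{Proof of the Main Theorem}

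\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $1\le m\le (n-1)/2$ be an integer, and choose $j$ with $2m\le(n-1)/2^j<4m$. Bisect $[0,n-1]$ for $j$ generations. This gives $k=2^j\le n/m$ intervals, whose lengths lie between $2m$ and $4m$. Let $J_1,\dots,J_k$ be the corresponding polygons. Each has at most $5m$ edges. By Theorem~\ref{thm:merge}, (B1) and (B3),
\begin{equation}\label{eq:sum}
\E\,d(K_n,\ J_1\#\cdots\#J_k)\le k+C\sum_{i=0}^{j-1}2^i\left(\frac{n}{2^i}\right)^{9/10}\le\frac{Cn}{m^{1/10}} .
\end{equation}

Suppose $J_r=K[a,b]$, and reverse the order of the steps $X_{a+1},\dots,X_b$. This preserves the law of $K_n$, and it leaves the other polygons $J_s$ unchanged. For $a\le i\le b$, the vertex $S_i$ is replaced by $S_a+S_b-S_{a+b-i}$. So $J_r$ is replaced by its image under the map $x\mapsto S_a+S_b-x$, traversed backwards. This map reverses the orientation of $\R^3$, so the new knot is $-J_r$. Consequently, as a sequence of knot types,
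\begin{equation}\label{eq:signs}
(J_1,\dots,J_k)\quad\text{has the same law as}\quad(\epsilon_1J_1,\dots,\epsilon_kJ_k),
\end{equation}
where the $\epsilon_r$ are independent uniform signs, independent of $K_n$.

Fix $J_1,\dots,J_k$, and sort them into classes according to the unordered pair of knot types $\{J_r,-J_r\}$. By Lemma~\ref{lem:types}, for $m\ge2$ there are at most $T=(5m)^{45m}$ classes. Consider a class with $N$ members and representative $J$. Each $\epsilon_rJ_r$ in it can be written as $\pm J$, with independent uniform signs. Pair off opposite signs as far as possible. The number of members left over is the absolute value of the sum of the signs, whose expectation is at most $\sqrt N$. By the Cauchy--Schwarz inequality, the expected total number of unpaired knots is at most $\sqrt{Tk}$.

By (B5) and (B6), we get $\E\,g_4(J_1\#\cdots\#J_k)\le25m^2\sqrt{Tk}$. Together with \eqref{eq:sum} and (B4), this gives
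\[
\E\,g_4(K_n)\le\frac{Cn}{m^{1/10}}+25m^2\sqrt{Tn}.
\]
Now take $m=\lfloor\log n/(100\log\log n)\rfloor$. For large $n$ we have $5m\le\log n$, so $T\le\sqrt n$. The second term is then at most $n^{3/4}(\log n)^2$, and the first term is the required bound.
\end{proof}

For additive invariants, such as half the signature or the Ozsv\'ath--Szab\'o invariant $\tau$, the same argument saves a power of $n$.

\begin{corollary}
Let $f$ be a real-valued homomorphism on the smooth concordance group with $|f|\le g_4$. Then $\E\,|f(K_n)|\le Cn^{31/32}$.
\end{corollary}

\begin{proof}
We have $|f(K)-f(K')|\le g_4(K\#-K')\le d(K,K')/2$. By \eqref{eq:signs} and (B6), $\E\,|\sum_rf(J_r)|\le25m^2\sqrt{n/m}$. Combine this with \eqref{eq:sum}, taking $m=\lfloor n^{5/16}\rfloor$.
\end{proof}

\section{Local knots and periodic examples}\label{sec:further}

\subsection{Lower bounds for Gaussian polygons}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
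Let $0<r<1/10$, to be chosen later. Fix two polygonal paths with vertices numbered $0,\dots,k$, and with the following properties.
\begin{enumerate}
\item[($i$)] They have the same vertices $0$, $1$, $k-1$ and $k$, and vertex $1$ is the origin.
\item[($ii$)] Vertices $0$ and $k$ have norm in $(1,2)$, and all other vertices lie in the interior of the ball of radius $r$ about the origin.
\item[($iii$)] The first path meets this ball in an arc knotted as a right-handed trefoil, and the second in an unknotted arc.
\end{enumerate}
By scaling, and extending the two end edges, we can take $k$ independent of $r$. Below, $C$ may depend on $k$ but not on $r$. Choose $\eta>0$ so that ($ii$) and ($iii$) persist when each vertex other than vertex $1$ moves by less than $\eta$.

Take $b=\lfloor n/2k\rfloor$ disjoint blocks of $k$ consecutive steps among the first $n/2$ steps of $K_n$. The \emph{center} of a block is its vertex $1$. Call a block \emph{marked} if, after its center is translated to the origin, it is within $\eta$ of one of the two paths, vertex by vertex. The \emph{inner} vertices of a marked block are those numbered $2,\dots,k-2$. An edge of $K_n$ is \emph{ordinary} if neither endpoint is an inner vertex. Call a marked block \emph{isolated} if no ordinary edge outside the block meets the ball of radius $3r$ about its center.

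The center of every marked block lies on an ordinary edge. So the balls of radius $r$ about the centers of the isolated blocks are disjoint, and each meets $K_n$ only in the arc of its own block.

For unconditioned Gaussian steps, the blocks would be marked independently, each with some probability $p=p(r)>0$. The law of the first $\lfloor n/2\rfloor$ steps of $K_n$ has density at most $2^{3/2}$ with respect to the unconditioned law. Hence the expected number of marked blocks is at most $2^{3/2}pb$. Moreover, with probability tending to $1$ there are at least $pb/2$ of them.

Now condition on the steps of one marked block, and let $B$ be the ball of radius $3r$ about its center. Each of the two edges adjacent to the block starts at distance at least $1$ from the center. To meet $B$, it must point into a cone of solid angle at most $Cr^2$, which has probability at most $Cr^2$. Any other edge, with step $X_i$, is separated from the block by some number $\tau\ge1$ of steps, counted the shorter way around $K_n$. Given $X_i$, it meets $B$ only if its initial point lies in a set of volume at most $Cr^2(1+|X_i|)$. By \eqref{eq:var}, this has probability at most $Cr^2\tau^{-3/2}$. Summing over the edges, the block fails to be isolated with conditional probability at most $Cr^2$.

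By Markov's inequality, there are at least $pb/4$ isolated blocks with probability at least $1-Cr^2-o(1)$. Fix $r$ so that $Cr^2<\varepsilon/3$.

Finally, condition on the set of marked blocks and on all vertices that are not inner. This determines the isolated blocks. The Gaussian density is a product over the edges, so the inner vertices of different blocks are conditionally independent. Each marked block is of the trefoil kind with a probability in $[q,1-q]$, where $q>0$ does not depend on $n$. Thus $K_n$ is the connected sum of a fixed knot and $Y$ right-handed trefoils, where $Y$ is a sum of independent Bernoulli variables, one for each isolated block.

Suppose there are at least $pb/4$ isolated blocks. Then the mean and the variance of $Y$ are both of order $n$. The genus is additive, so $g(K_n)\ge Y$. The signature is additive too, so $\sigma(K_n)$ is a constant minus $2Y$. By the Berry--Esseen theorem, if $\delta$ is small enough and $n$ is large, then $Y\ge\delta n$ and $|\sigma(K_n)|\ge2\delta\sqrt n$ with conditional probability at least $1-\varepsilon/3$. Murasugi's inequality $|\sigma|\le2g_4$ \cite{Murasugi} completes the proof.
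\end{proof}

\subsection{Four-genus density}

Let $\LL$ be an oriented link diagram in $\R^2$ that is invariant under a lattice of translations. Choose a fundamental parallelogram whose boundary is transverse to $\LL$, and suppose that it contains $c_0>0$ crossings. Let $T_k$ be the tangle in a $k\times k$ block of these parallelograms. The following is an oriented form of the F{\o}lner convergence of \cite{CKP}. We state it by counting whole fundamental domains, as in the density argument of \cite{CKL}.

\begin{definition}\label{def:conv}
Oriented knot diagrams $D_n$ \emph{converge} to $\LL$ if $c(D_n)\to\infty$ and, for every $k$, all but $o(c(D_n))$ crossings of $D_n$ lie in disjoint discs, each of which meets $D_n$ in a copy of $T_k$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Here $C$ depends only on $\LL$ and the parallelogram. Fix $k$. The tangle $T_k$ has at most $Ck$ ends, half of them incoming. It has no closed components, because it occurs in a knot diagram. Band together adjacent ends of opposite orientation, repeatedly, until the boundary of the disc misses the diagram. This splits off a link $L_k$ with at most $Ck$ components. Let $J_k$ be a knot obtained from $L_k$ by at most $Ck$ further band moves.

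Do this in the same way in all $N$ discs of $D_n$, where $N=(1+o(1))\,c(D_n)/(c_0k^2)$. The link that remains outside the discs has a diagram with $o(c(D_n))$ crossings, and it has at most $1+CNk$ components. Smooth its crossings and absorb the resulting trivial circles by band moves. By (B2) and (B3),
\[
d(D_n,\ \#^NJ_k)\le CNk+o(c(D_n)).
\]
By subadditivity, $g_4(\#^NJ_k)/N$ tends to a limit $s_k$, the stable four-genus of $J_k$ \cite{Livingston}. By (B4), the upper and lower limits of $g_4(D_n)/c(D_n)$ are both within $C/k$ of $s_k/(c_0k^2)$. Since $k$ is arbitrary, the limit exists and depends only on $\LL$.

Now suppose that an orientation-preserving isometry takes $\LL$ to $-\LL$. Then $-T_j$ is a copy of the part of $\LL$ in a large parallelogram. All but a fraction $O(k/j)$ of its crossings lie in disjoint copies of $T_k$. Letting $j\to\infty$, we see that the diagrams $-D_n$ also converge to $\LL$, and hence so do the diagrams $D_n\#-D_n$. These represent slice knots, so the limit is zero.
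\end{proof}

\subsubsection*{\bf Example: Weaving knots}

For coprime $p$ and $q$, the weaving knot $W(p,q)$ is the closure of the $p$--strand braid $(\sigma_1\sigma_2^{-1}\sigma_3\sigma_4^{-1}\cdots)^q$. This diagram is alternating with $(p-1)q$ crossings, and the genus is $(p-1)(q-1)/2$. As $p,q\to\infty$, the diagrams converge to the square weave with all strands oriented upwards. Its crossings lie at the points $(i,j)\in\Z^2$ with $i+j$ even, and have sign $(-1)^j$. Reflection in the horizontal axis, followed by reversal of the orientation, changes all the signs. Translation by $(1,1)$ restores them. By Theorem~\ref{thm:density},
\[
\frac{g(W(p,q))}{(p-1)q}\to\frac12\qquad\text{and}\qquad\frac{g_4(W(p,q))}{(p-1)q}\to0 .
\]

\end{document}
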